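\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\FD}{\mathfrak D}
\newcommand{\Fc}{\mathfrak c}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak f_{\mathfrak s}}
\newcommand{\fa}{\mathfrak f_{\mathfrak a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\RO}{\mathrm O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\soc}{\operatorname{soc}}
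\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[First Descents and Arbitrary $L$-parameters]{First Descents and Arbitrary $L$-Parameters: the $p$-adic Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an orthogonal, unitary, symplectic or metaplectic group over a $p$-adic field, and let $\pi$ be an irreducible representation of $G$. Chen, Jiang, Liu and Zhang found the irreducible quotients of the first descent of $\pi$ when its $L$-parameter is generic. We remove the hypothesis on the parameter and determine the whole twisted Jacquet module. By Theorem \ref{thm:FD} it is a direct sum of irreducible representations with distinct partial cuspidal supports. Theorem \ref{thm:SA} gives the summands, and with them the first occurrence index, by an explicit recursion whose only branching input is the tempered Gan--Gross--Prasad multiplicity.
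\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, and let $E$ be $F$ or a quadratic extension of $F$. Let $V$ be a non-degenerate $\epsilon$-Hermitian space of dimension $\Fn$ over $E$. We write $G(V)$ for its isometry group, or for the metaplectic cover of that group. Special orthogonal groups are treated in Section \ref{ssec-FD}.

An $F$-rational nilpotent orbit $\CO_{p_1}$ with partition $[p_1,1^{\Fn-p_1}]$ attaches to an irreducible representation $\pi$ of $G(V)$ a twisted Jacquet module $\CJ_{\CO_{p_1}}(\pi)$, of Bessel or Fourier--Jacobi type. It is a representation of a classical group $G(W)$ with $\dim W=\Fn-p_1$, and its irreducible quotients form its {\sl spectrum}. The largest $p_1$ for which some spectrum is non-empty is the {\sl spectral first occurrence index} $\fs(\pi)$.

Suppose that $\pi$ has a generic $L$-parameter. Chen, Jiang, Liu and Zhang proved that $\fs(\pi)$ equals an index defined by local root numbers, and that the spectrum at this index consists of the discrete series prescribed by those root numbers (\cite[Theorems 1.4 and 1.5]{CJLZ}). For special orthogonal groups this goes back to Jiang and Zhang, who also showed that the quotient of the module by the intersection of its maximal submodules is a multiplicity-free direct sum (\cite[Theorems 1.5 and 1.7]{JZ18}). The introductions of \cite{CJLZ} and \cite{JZ18}, respectively, leave open the following two problems.

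\begin{ques}[Module Structure]\label{q1}
What is the module $\CJ_{\CO_{p_1}}(\pi)$ itself when $p_1=\fs(\pi)$?
\end{ques}

\begin{ques}[Non-generic Parameters]\label{q2}
What are $\fs(\pi)$ and the spectrum at $\fs(\pi)$ when the $L$-parameter of $\pi$ is not generic?
\end{ques}

We answer both for every $\pi$. It helps to separate the cuspidal supports first. As in Section \ref{ssec-TJM}, the functor $\CJ_{\CO_{p_1}}$ belongs to a family of exact functors $\CJ_W$, where $W$ runs through a Witt tower $\CW$. For $\dim W>\dim V$ these are compact inductions. Put
\[
m(\pi,\sigma)=\dim\Hom_{G(W)}(\CJ_W(\pi),\sigma^\vee).
\]
Every irreducible $\sigma$ embeds in some $\rho_1\times\cdots\times\rho_k\rtimes\sigma_\cusp$ with all factors cuspidal, and $\sigma_\cusp$ is its {\sl partial cuspidal support}. For a cuspidal representation $\Fc$ in the tower $\CW$, let $\CJ^\Fc_W(\pi)$ be the direct summand of $\CJ_W(\pi)$ with partial cuspidal support $\Fc$.

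\begin{thm}[Irreducibility]\label{thm:IR}
Let $\pi$ be any irreducible representation of $G(V)$. The modules $\CJ_W^\Fc(\pi)$, $W\in\CW$, are not all zero if and only if $m(\pi_\cusp,\Fc^\vee)=1$. In that case let $W(\pi,\Fc)$ be the smallest space giving a non-zero module. Then
\[
\D_\Fc(\pi):=\CJ^\Fc_{W(\pi,\Fc)}(\pi)
\]
is irreducible. For every larger $W$, the module $\CJ_W^\Fc(\pi)$ has no irreducible subrepresentation.
\end{thm}

This is the analogue for classical groups of Zelevinsky's theorem that the highest derivative of an irreducible representation of $\GL_n$ is irreducible (\cite{Z80}).

In Definition \ref{defn:AD} we construct an {\sl arithmetic descent} $\FD_\Fc(\pi)$ by recursion on $\dim V$. The construction uses cuspidal supports, cuspidal reducibility points, socles of induced representations, and the multiplicities of tempered pairs. The last are given by local root numbers.

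\begin{thm}[Spectral-Arithmetic]\label{thm:SA}
For every irreducible $\pi$ and every cuspidal $\Fc$ with $m(\pi_\cusp,\Fc^\vee)=1$, one has $\D_\Fc(\pi)\cong\FD_\Fc(\pi)$.
\end{thm}

The main step of the recursion is short. For a cuspidal representation $\rho$ of $\GL_d(E)$, let $\rho^+$ be its twist by $|\det|^{1/2}$ and, in the Fourier--Jacobi case, by a fixed unitary character. Suppose that neither $\rho$ nor $\rho^+$ is conjugate self-dual, and put $\sigma=\D_\Fc(\pi)$. Then
\begin{equation}\label{eq:main}
\D_\Fc\bigl(\soc(\rho\rtimes\pi)\bigr)=
\begin{cases}
\sigma&\text{if }\gamma(\rho;\pi,\sigma)+k(\rho,\pi)=0,\\
\soc(\rho^+\rtimes\sigma)&\text{otherwise.}
\end{cases}
\end{equation}
Here $k(\rho,\pi)$ is the order of the highest $\rho$-derivative of $\pi$. The integer $\gamma$, defined in \eqref{eq:gamma}, depends only on cuspidal supports.

Define $\fa(\pi)$ to be the largest value of $\dim V-\dim W$ such that some $\FD_\Fc(\pi)$, for some tower, is a representation of $G(W)$. Questions \ref{q1} and \ref{q2} have the following answer.

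\begin{thm}[First Descent]\label{thm:FD}
Let $\pi$ be any irreducible representation of $G(V)$, and let $W$ be the smallest member of $\CW$ with $\CJ_W(\pi)\neq0$. Then $\CJ_W(\pi)$ is admissible, and
\[
\CJ_W(\pi)\cong\bigoplus_{\Fc}\FD_\Fc(\pi).
\]
The sum is over the cuspidal $\Fc$ with $m(\pi_\cusp,\Fc^\vee)=1$ for which $\FD_\Fc(\pi)$ is a representation of $G(W)$. Moreover $\CJ_{\CO_{p_1}}(\pi)=0$ for all $p_1>\fa(\pi)$, and $\fs(\pi)=\fa(\pi)$ whenever $\fa(\pi)>0$.
\end{thm}

The summands need not be discrete series, as the trivial representation shows. For generic parameters they are, and we obtain a stronger form of the $p$-adic case of \cite[Theorem 1.5]{CJLZ}.

\begin{cor}[Generic Parameters]\label{cor:gen}
If $\pi$ has a generic $L$-parameter, then every $\D_\Fc(\pi)$ is a discrete series representation. For $p_1=\fs(\pi)$, the whole module $\CJ_{\CO_{p_1}}(\pi)$ is the multiplicity-free direct sum of the discrete series in its spectrum.
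\end{cor}

For non-generic parameters, first descents were known for special families, such as the Langlands quotients used in local backward lifting (\cite{JS03,JNQ10}). Chen, Chong and Wang (\cite{CCW26}) recently established parts of the non-tempered Gan--Gross--Prasad conjecture in the Bessel case. Their theorem concerns $m(\pi,\sigma)$ for pairs of Arthur type, and one of their proofs, like ours, removes a derivative of minimal exponent. Over finite fields, first descents are computed by Wang (\cite{Wa26}). The form of our recursion follows the algorithm of Atobe and M\'inguez for the Zelevinsky--Aubert dual (\cite{AM23}). That paper also expresses socles and derivatives through Langlands data for symplectic and split odd orthogonal groups.

Unlike \cite{CJLZ}, we do not treat archimedean fields. We also do not determine the quotients of $\CJ^\Fc_W(\pi)$ for $W$ larger than $W(\pi,\Fc)$.

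Section \ref{sec-CG} sets up the functors $\CJ_W$ and states their compatibility with parabolic induction in Proposition \ref{prop:PI}. Section \ref{sec-AD} collects the arithmetic data and defines $\FD_\Fc(\pi)$. The results above are proved in Section \ref{sec-SD}, and Proposition \ref{prop:PI} is proved in Section \ref{sec-PPI}.

\section{Classical Groups and Twisted Jacquet Modules}\label{sec-CG}

\subsection{Classical groups and their representations}

Representations are smooth, and $\ind$ denotes unnormalized compact induction. Put $\GL_d=\GL_d(E)$ and $\nu=|\det|_E$. Let $\BH$ be the hyperbolic plane, and define $V_d$ by $V\cong V_d\oplus\BH^d$. A term involving a space that does not exist is zero.

The stabilizer $P_d$ of a $d$-dimensional totally isotropic subspace has Levi factor $\GL_d\times G(V_d)$. We write $\tau\rtimes\pi$ and $r_d$ for normalized induction and Jacquet functors along $P_d$. We write $r_d^c$ for the direct summand of $r_d$ on which $\GL_d$ acts cuspidally.

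For a representation $\tau$ of $\GL_d$, let $\tau^*$ be its conjugate contragredient, $\tau^{(j)}$ its Bernstein--Zelevinsky derivative, and $\tau^k$ the product of $k$ copies. We call $\tau$ {\sl self-dual} if $\tau\cong\tau^*$. The exponent $e(\tau)$ of an irreducible $\tau$ is the real number for which $\tau\nu^{-e(\tau)}$ has unitary central character. For metaplectic groups all representations are genuine, including those of the cover of $\GL_d$. The latter are twists of ordinary representations by a character built from the Weil index, and we transport the above notions along this twist.

An irreducible representation of $G(V)$ is {\sl cuspidal} if all $r_d$ with $d>0$ kill it. The letters $\rho,\varrho$ denote irreducible cuspidal representations of general linear groups. If $\pi\into\rho_1\times\cdots\times\rho_k\rtimes\pi_\cusp$, we let $[\pi:\rho]$ be the number of occurrences of $\rho$ in the list $\rho_1,\rho_1^*,\dots,\rho_k,\rho_k^*$. A representation is {\sl $\rho$-reduced} if no subquotient of its Jacquet modules has the form $\rho\boxtimes\pi'$. An irreducible $\pi$ fails to be $\rho$-reduced exactly when $\pi\into\rho\rtimes\pi'$ for some irreducible $\pi'$.

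We use freely the Bernstein decomposition, second adjointness, the geometric lemma and Tadi\'c's formula, Casselman's criteria, and the Langlands classification. See \cite{BZ77,T95,W03}, and also \cite{BJ01,MT02} for full orthogonal groups and \cite{BJ13,FP22,HM10} for covers. The involution of \cite{MVW87} sends irreducible representations to their contragredients. It gives, for irreducible $\Pi,\pi$ and for $\tau$ of finite length,
\begin{equation}\label{eq:MVW}
\Pi\into\tau\rtimes\pi\iff\tau^*\rtimes\pi\twoheadrightarrow\Pi.
\end{equation}

\subsection{Twisted Jacquet modules along Witt towers}\label{ssec-TJM}

Fix Witt towers $\CV,\CW$ of one of two kinds.
\begin{itemize}
\item {\sl Bessel type}: $\epsilon=1$, and the two Witt classes differ by the class of a line.
\item {\sl Fourier--Jacobi type}: $\epsilon=-1$ and $\CV=\CW$. We fix an additive character and, if $E\ne F$, a splitting character. These define the Weil representations. If $E=F$, the groups of exactly one tower are metaplectic.
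\end{itemize}
Unitary groups occur in both kinds, by rescaling the form. The two towers play symmetric roles.

Let $V\in\CV$ and $W\in\CW$, say with $\dim V\ge\dim W$. Write
\begin{equation}\label{eq:V}
V=\langle e_1,\dots,e_l\rangle\oplus V^0\oplus\langle e_{-l},\dots,e_{-1}\rangle,
\end{equation}
where the $e_{\pm i}$ are hyperbolic pairs, and $V^0=W\oplus Ee$ or $V^0=W$ according to the type. Let $U$ be the unipotent radical of the stabilizer of the flag defined by $e_1,\dots,e_l$, and put $R=G(W)\ltimes U$. Let $\Omega$ be the contragredient of the representation of $R$ that defines the Bessel or Fourier--Jacobi model in \cite[\S12]{GGP12}. It is a generic character of $U$, tensored in the second case with a Heisenberg--Weil representation. Define exact functors
\[
\CJ_W(\pi)=(\pi\otimes\Omega)_U,\qquad \CJ_V(\sigma)=\ind_R^{G(V)}(\sigma\otimes\Omega).
\]
As the tower data vary, the functors $\CJ_W$ with $\dim V-\dim W=p_1>0$ are the functors $\CJ_{\CO_{p_1}}$.

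Write $M\otimes_GM'$ for $(M\otimes M')_G$. Since $R$ is unimodular,
\begin{equation}\label{eq:sym}
\CJ_W(\pi)\otimes_{G(W)}\sigma=(\pi\otimes\sigma\otimes\Omega)_R=\pi\otimes_{G(V)}\CJ_V(\sigma).
\end{equation}
The dimension of this space is $m(\pi,\sigma)=m(\sigma,\pi)$. The multiplicity one theorem (\cite{AGRS10,Su12} and \cite[\S\S15--16]{GGP12}) says that $m(\pi,\sigma)\le1$ for irreducible $\pi$ and $\sigma$. In this notation Frobenius reciprocity reads
\begin{equation}\label{eq:Frob}
M\otimes_{G(W)}(\tau\rtimes\sigma)=r_dM\otimes_{\GL_d\times G(W_d)}(\tau\boxtimes\sigma).
\end{equation}

\subsection{Descent and parabolic induction}

In the Bessel case put $\chi=1$. In the Fourier--Jacobi case, let $\chi\nu^{1/2}$ be the character by which $\GL_d$ acts on values at $0$ in the mixed model of the Weil representation occurring in $\Omega$. Then $\chi$ is unitary and $(\tau\chi)^*=\tau^*\chi$. Set
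\[
\tau^+=\tau\otimes\chi\nu^{1/2}.
\]
Let $\Gamma_d$ be the cuspidal part of the compactly induced Gelfand--Graev representation of $\GL_d$.

\begin{prop}\label{prop:PI}
The following hold for arbitrary smooth representations, functorially in them.
\begin{enumerate}
\item Let $\tau$ and $\pi$ be representations of $\GL_d$ and $G(V_d)$. Then $\CJ_W(\tau\rtimes\pi)$ has a filtration with successive quotients
\[
(\tau^{(j)})^+\rtimes\CJ_{W_{d-j}}(\pi),\qquad j=0,\dots,d,
\]
where $j=0$ gives a quotient and $j=d$ a subrepresentation.
\item Let $\pi$ be a representation of $G(V)$. For $d\geq1$ there is an exact sequence
\[
0\to\Gamma_d\boxtimes\CJ_{W_d}(\pi)\to r_d^c\CJ_W(\pi)\to\bigl(\CJ_{W_d}(r_d^c\pi)\bigr)^+\to0 .
\]
\end{enumerate}
\end{prop}

Filtrations of this kind appear in \cite{GRS11}, \cite{MW12}, \cite[\S\S15--16]{GGP12} and \cite[\S5]{CJLZ}. We need them for all relative dimensions, so a proof is given in Section \ref{sec-PPI}.

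\begin{lem}\label{lem:dual}
If $\pi$ is irreducible, then every irreducible subrepresentation $\sigma$ of $\CJ_W(\pi)$ is also a quotient of it.
\end{lem}

\begin{proof}
Define $\CJ'$ and $m'$ with $\Omega^\vee$ in place of $\Omega$. Choose the involution of \cite{MVW87} adapted to \eqref{eq:V}. After correction by a diagonal element, it preserves $R$ and carries $\Omega$ to $\Omega^\vee$. Hence $m(\pi,\sigma^\vee)=m'(\pi^\vee,\sigma)$. It therefore suffices to find a non-zero invariant pairing between $\sigma$ and $\CJ'_W(\pi^\vee)$.

Take $W'=W\oplus\BH^d$ with $d\ge1$ and $\dim W'>\dim V$. Put $M=\CJ_{W'}(\pi)$ and $M'=\CJ'_{W'}(\pi^\vee)$. These are compactly induced from mutually dual representations, so integration embeds $M$ in $(M')^\vee$. By second adjointness $r_dM\into(\bar r_dM')^\vee$, where $\bar r_d$ is taken along the opposite parabolic subgroup. That subgroup is conjugate to $P_d$ by an element centralizing $G(W)$.

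Choose a cuspidal Bernstein component of $\GL_d$ to which the last term in Proposition \ref{prop:PI}(2) contributes on neither side. This excludes only finitely many components. On it we get an embedding
\[
\Gamma\boxtimes\CJ_W(\pi)\into\bigl(\Gamma'\boxtimes\CJ'_W(\pi^\vee)\bigr)^\vee
\]
with $\Gamma\neq0$. Restrict to $\Gamma\boxtimes\sigma$ and fix suitable vectors in $\Gamma$ and $\Gamma'$. This gives the pairing.
\end{proof}

\section{Arithmetic Data}\label{sec-AD}

\subsection{Langlands data and tempered multiplicities}

An irreducible $\pi$ is the socle of a unique $\lambda\rtimes\pi_t$, in which it has multiplicity one. Here $\pi_t$ is irreducible and tempered, and $\lambda$ is a product of essentially square-integrable representations with negative, non-decreasing exponents. We write $\pi=L(\lambda;\pi_t)$. By \eqref{eq:MVW}, $\pi$ is a quotient of $\lambda^*\rtimes\pi_t$.

For tempered $\pi$ and $\sigma$, the local Gan--Gross--Prasad conjecture decides $m(\pi,\sigma)$ from the enhanced $L$-parameters by local root numbers. It is a theorem (\cite{W12,BP16,GI16,At18}; see \cite{AG17} for full orthogonal groups). It is what makes the conditions in Definition \ref{defn:AD} arithmetic, but our proofs do not use it.

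The next lemma and its proof are due to M\oe glin and Waldspurger (\cite{MW12}; see also \cite[Proposition 5.1]{CJLZ}).

\begin{lem}\label{lem:MW}
Let $I$ and $I'$ be induced from essentially square-integrable representations with non-negative, non-increasing exponents, and from irreducible tempered $\pi_0$ and $\sigma_0$ respectively. Then $m(I,I')\le m(\pi_0,\sigma_0)\le 1$. In particular $m(\pi,\sigma^\vee)\le m(\pi_t,\sigma_t^\vee)$ for irreducible $\pi,\sigma$.
\end{lem}

\begin{proof}
By symmetry assume that $I=\tau\rtimes I_1$, where $\tau$ is a representation of $\GL_d$ whose exponent $s$ is the largest among the factors of $I$ and $I'$. For $j<d$, the representation $(\tau^{(j)})^+$ is zero or irreducible of exponent $>s$. By Tadi\'c's formula and Casselman's criterion, the general linear factor of every constituent of $r_{d-j}I'$ has exponent $\ge-s$. By \eqref{eq:Frob}, the terms with $j<d$ in Proposition \ref{prop:PI}(1) contribute nothing. Hence $m(I,I')\le m(I_1,I')$, and we conclude by induction.
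\end{proof}

\subsection{Socles}

A representation of finite length is {\sl SI} if its socle is irreducible and occurs in it with multiplicity one. Let $\Delta_\rho$ be the essentially square-integrable subrepresentation of $\rho\times\rho\nu^{-1}$. For irreducible $\pi$, call the pair $(\delta,\pi)$ {\sl good} in either of the following cases:
\begin{itemize}
\item $\delta$ is cuspidal and not self-dual;
\item $\delta=\Delta_\rho$, where $\rho$ is self-dual and $\pi$ is $\rho\nu^{-1}$-reduced.
\end{itemize}
Let $k(\delta,\pi)$ be the largest $k$ such that $\pi\into\delta^k\rtimes\pi'$ for an irreducible $\pi'$. The following lemma is in \cite[\S3]{AM23} for the groups considered there.

\begin{lem}\label{lem:SI}
Let $(\delta,\pi)$ be good, and let $\pi\into\delta^k\rtimes\pi'$ with $k=k(\delta,\pi)$. For $l\geq1$, the Jacquet module of $\delta^l\rtimes\pi'$ has exactly one composition factor whose general linear part has the cuspidal support of $\delta^l$. The same holds for $\delta^*\rtimes\pi'$ and $l=1$, and there the factor comes from the open cell. In particular $\delta\rtimes\pi$ is SI.
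\end{lem}

\begin{proof}
If $\delta$ is cuspidal, then $\pi'$ is $\delta$-reduced and Tadi\'c's formula applies directly.

Let $\delta=\Delta_\rho$. Since $\delta$ commutes with $\rho\nu^{-1}$, the representation $\pi'$ is $\rho\nu^{-1}$-reduced. Suppose that an irreducible $\tau$ supported in $\{\rho,\rho\nu^{-1}\}$ occurs in a Jacquet module of $\pi'$. Embed $\tau$ in $(\rho\nu^{-1})^a\times\delta^b\times\rho^c$. Reducedness gives $a=0$. It also shows that $\delta$ is the only representation with its cuspidal support that can occur. So $b>0$ would embed $\pi'$ in some $\delta\rtimes\pi''$, against the maximality of $k$. Thus $\pi'$ supplies no copy of $\rho\nu^{-1}$ in Tadi\'c's formula. A factor $\delta$ or $\delta^*$ supplies one only through its single term $\delta\otimes1$. This proves the first two assertions.

Finally, every irreducible subrepresentation of $\delta^{k+1}\rtimes\pi'$ has $\delta^{k+1}\boxtimes\pi'$ in its Jacquet module. Hence $\delta^{k+1}\rtimes\pi'$ is SI, and so is $\delta\rtimes\pi$.
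\end{proof}

\begin{lem}\label{lem:sd}
Let $\rho$ be self-dual and $\pi=L(\lambda;\pi_t)$. Let $S\ne0$ be a subrepresentation of $\rho\rtimes\pi$ that is $\rho\nu^{-i}$-reduced for all $i\ge1$.
\begin{enumerate}
\item If $\pi\into\rho\nu^{-1}\rtimes\pi'$ with $\pi'$ irreducible, then $(\Delta_\rho,\pi')$ is good and $S\into\Delta_\rho\rtimes\pi'$.
\item If $\pi$ is $\rho\nu^{-1}$-reduced, then $\rho$ commutes with each factor of $\lambda$ and of $\lambda^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The quotient $\zeta=(\rho\times\rho\nu^{-1})/\Delta_\rho$ embeds in $\rho\nu^{-1}\times\rho$. So the map $S\to\zeta\rtimes\pi'$ vanishes, and $S\into\Delta_\rho\rtimes\pi'$. As $\Delta_\rho$ commutes with $\rho\nu^{-1}$, the reducedness of $S$ forces that of $\pi'$.

(2) Since $\rho$ commutes with $\rho\nu^{-i}$ for $i\ge2$, the representation $\pi$ is $\rho\nu^{-i}$-reduced for all $i\geq 1$. A segment of negative exponent is linked to $\rho$ only if its upper end is $\rho\nu^{-1}$. Suppose that $\lambda$ has such a segment. Among its segments on the line $\rho\nu^{\mathbb Z}$, take the first one whose upper end $\rho\nu^x$ is lowest, so that $x\le-1$. All earlier segments on this line contain it. It can therefore be moved to the front, and $\pi$ is not $\rho\nu^x$-reduced. This is a contradiction.
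\end{proof}

\subsection{Intertwining operators}

Let $A=\BC[[s]]$, and regard $\nu^s$ as a character with values in $A$. Orders are orders of vanishing at $s=0$. The standard intertwining operator
\[
M_{\delta,\pi}(s)\colon\delta^*\nu^{-s}\rtimes\pi\longrightarrow\delta\nu^s\rtimes\pi
\]
is defined and invertible over $A[1/s]$. We use its factorization into simpler standard operators (\cite{W03}), and the following three facts.

\smallskip
(I1) (Shahidi \cite{Sh84}.) Let $\alpha,\beta$ be essentially square-integrable. Consider the standard operator $\alpha\nu^{as}\times\beta\nu^{bs}\to\beta\nu^{bs}\times\alpha\nu^{as}$, where $a\ne b$. It is holomorphic at $0$ if $e(\alpha)>e(\beta)$, or if $\alpha,\beta$ are distinct and cuspidal. If $\alpha\cong\beta$, it has a simple pole with scalar residue. For cuspidal $\alpha,\beta$, it acts on the top derivative by a function of order
\[
o(\alpha,\beta)=\one_{\alpha\cong\beta\nu}-\one_{\alpha\cong\beta}.
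\]
Its composite with the reverse operator is then a scalar of order $o(\alpha,\beta)+o(\beta,\alpha)$.

\smallskip
(I2) (Harish-Chandra and Silberger \cite{Si80,W03}; see \cite{MT02} for orthogonal groups and \cite{HW} for covers.) Let $\pi$ be cuspidal. If $\rho\rtimes\pi$ is reducible, then $\rho=\rho_0\nu^x$ with $\rho_0$ self-dual and $x$ real, and $|x|$ is determined by $\rho_0$ and $\pi$. The scalar $M_{\rho^*,\pi}(-s)M_{\rho,\pi}(s)$ has the following order:
\[
\begin{array}{c|cc}
&\rho\rtimes\pi\text{ reducible}&\rho\rtimes\pi\text{ irreducible}\\ \hline
\rho\not\cong\rho^*&1&0\\
\rho\cong\rho^*&0&-2
\end{array}
\]

(I3) Let $\pi\into\tau\rtimes\pi'$, where $\tau$ and $\pi'$ are irreducible and $\tau$ is a representation of $\GL_b$. Let $\alpha$ be the twist of an irreducible representation of a general linear group by $\nu^{\pm s}$. Denote by $p_\alpha$ the map on $r_b(\alpha\rtimes\pi)$ adjoint to
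\[
\alpha\rtimes\pi\subset\alpha\times\tau\rtimes\pi'\longrightarrow(\tau\times\alpha\rtimes\pi')[1/s].
\]
The cells of the geometric lemma are the relative positions of isotropic subspaces $X$ (for $\alpha$) and $Y$ (for $r_b$). The cell where $X\perp Y$ and $X\cap Y=0$ contributes $\alpha\rtimes r_b\pi$. The integral that identifies this contribution is the intertwining integral in $\GL(X\oplus Y)$. Hence $p_\alpha$ maps the functions vanishing on the boundary of this cell {\sl onto} the $A$-lattice $\tau\boxtimes(\alpha\rtimes\pi')$. On that boundary $X\perp Y$ and $X\cap Y\neq0$.

\smallskip
The idea of obtaining a socle from the leading term of an intertwining operator is taken from \cite{KKKO15}.

\begin{lem}\label{lem:pole}
Let $(\delta,\pi)$ be good and $k=k(\delta,\pi)$. Then $s^kM_{\delta,\pi}(s)$ is holomorphic at $0$, and its value there has image $\soc(\delta\rtimes\pi)$.
\end{lem}

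\begin{proof}
Let $\pi\into\delta^k\rtimes\pi'$. The integral defining $M_{\delta,\pi'}(s)$ is holomorphic and non-zero on the open cell. The leading term of a pole would give a non-zero map from the Jacquet module of $\delta^*\rtimes\pi'$ to $\delta\boxtimes\pi'$ that vanishes on that cell. Lemma \ref{lem:SI} excludes this. So $M_{\delta,\pi'}$ is holomorphic and non-zero at $0$.

The operator $M_{\delta,\pi}(s)$ is the restriction of the composite
\[
\delta^*\nu^{-s}\times\delta^k\rtimes\pi'\to\delta^k\times\delta^*\nu^{-s}\rtimes\pi'\to\delta^k\times\delta\nu^s\rtimes\pi'\to\delta\nu^s\times\delta^k\rtimes\pi'.
\]
The first two maps are holomorphic. By (I3), their composite at $s=0$ is non-zero on $\delta^*\rtimes\pi$. By (I1), the third map is $s^{-k}$ times an isomorphism over $A$. Thus $s^kM_{\delta,\pi}(s)$ has a non-zero value at $0$.

By Lemma \ref{lem:SI}, the target is SI, with socle $\Pi$ say. By \eqref{eq:MVW}, every irreducible quotient of the source is isomorphic to $\Pi$. Hence the image is $\Pi$.
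\end{proof}

\subsection{Arithmetic descent}

Let $\pi$ and $\sigma$ be irreducible representations in the towers $\CV$ and $\CW$. Put $\kappa(\rho)=1$ if both $\rho\rtimes\pi_\cusp$ and $\rho^+\rtimes\sigma_\cusp$ are reducible, and $\kappa(\rho)=0$ otherwise. Define
\begin{equation}\label{eq:gamma}
\gamma(\rho;\pi,\sigma)=[\pi:\rho\nu]-[\pi:\rho]-[\sigma:\rho^+]+[\sigma:\rho^+\nu^{-1}]+\kappa(\rho).
\end{equation}

\begin{defn}\label{defn:AD}
Let $\Pi$ be irreducible and $\Fc$ cuspidal, with $m(\Pi_\cusp,\Fc^\vee)=1$. If $\Pi$ is cuspidal, put $\FD_\Fc(\Pi)=\Fc$. Otherwise choose $\Pi\into\rho\rtimes\pi$ with $\pi$ irreducible and $e(\rho)$ minimal, and let $\sigma=\FD_\Fc(\pi)$. Put $\FD_\Fc(\Pi)=\sigma$ in each of the following cases.
\begin{enumerate}
\item[(A1)] $\rho$ is not self-dual, and $\gamma(\rho;\pi,\sigma)+k(\rho,\pi)=0$.
\item[(A2)] $\rho$ is self-dual, $\pi\into\rho\nu^{-1}\rtimes\pi'$ with $\pi'$ irreducible, and
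\[
\gamma(\rho;\pi',\FD_\Fc(\pi'))+\gamma(\rho\nu^{-1};\pi',\FD_\Fc(\pi'))+k(\Delta_\rho,\pi')=0.
\]
\item[(A3)] $\rho$ is self-dual, $\pi$ is $\rho\nu^{-1}$-reduced, and $m(\Pi_t,\sigma_t^\vee)=1$.
\end{enumerate}
If none of these holds, set $\varrho=\rho^+$ and define $\FD_\Fc(\Pi)$ as follows.
\begin{enumerate}
\item[(B1)] If $\varrho$ is not self-dual, it is $\soc(\varrho\rtimes\sigma)$.
\item[(B2)] If $\varrho$ is self-dual and $\sigma\into\varrho\nu^{-1}\rtimes\sigma'$ with $\sigma'$ irreducible, it is $\soc(\Delta_\varrho\rtimes\sigma')$.
\item[(B3)] If $\varrho$ is self-dual and $\sigma=L(\lambda;\sigma_t)$ is $\varrho\nu^{-1}$-reduced, it is $L(\lambda;T)$, where $T$ is the irreducible summand of $\varrho\rtimes\sigma_t$ with $m(\Pi_t,T^\vee)=1$.
\end{enumerate}
\end{defn}

The proof of Theorem \ref{thm:SA} will show that these prescriptions give a single irreducible representation, independent of the choices.

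\section{Spectrum and First Descent}\label{sec-SD}

\subsection{First occurrence in a cuspidal series}

Fix a cuspidal representation $\Fc$ of $G(W^\circ)$, where $W^\circ\in\CW$. Write $J_n=\CJ^\Fc_{W^\circ\oplus\BH^n}$ for $n\geq0$, and $J_n=0$ for $n<0$. For a representation $\pi$, let $n(\pi)\le\infty$ be the least $n$ with $J_n\pi\ne0$. If it is finite, put $\D\pi=J_{n(\pi)}\pi$.

Proposition \ref{prop:PI} gives exact sequences
\begin{gather}
0\to\tau^{(d)}\otimes J_n\pi\to J_n(\tau\rtimes\pi)\to\tau^+\rtimes J_{n-d}\pi\to0,\label{eq:L}\\
0\to\Gamma_d\boxtimes J_{n-d}\pi\to r_d^cJ_n\pi\to(J_{n-d}r_d^c\pi)^+\to0,\label{eq:T}
\end{gather}
where $\tau$ is a representation of $\GL_d$ whose irreducible subquotients are cuspidal. For arbitrary $\tau$ it gives
\begin{equation}\label{eq:top}
J_n(\tau\rtimes\pi)=\tau^{(d)}\otimes J_n\pi\qquad\text{if }n\le n(\pi).
\end{equation}

\begin{lem}\label{lem:fin}
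Let $n\le n(\pi)$. Then $r_d^cJ_n\pi\cong(J_{n-d}r_d^c\pi)^+$ and $n-d\le n(r_d^c\pi)$. If $\pi$ has finite length, so does $J_n\pi$.
\end{lem}

\begin{proof}
The first two assertions follow from \eqref{eq:T}. For the last we use induction on $n$. The module $J_0\pi$ is a direct sum of copies of $\Fc$, and multiplicity one bounds their number. If $n>0$, every non-zero subquotient of $J_n\pi$ survives under some $r_d^c$ with $1\le d\le n$. Each $r_d^cJ_n\pi$ has finite length by the induction hypothesis.
\end{proof}

Let $M^\fin$ be the sum of the subrepresentations of finite length of $M$. This functor is left exact, and it preserves surjections whose kernel has finite length. If $M^\fin=0$, then $(\rho\rtimes M)^\fin=0$. Indeed, an irreducible subrepresentation of $\rho\rtimes M$ would give, by Frobenius reciprocity, a non-zero subrepresentation of finite length of $\rho\boxtimes M$.

\subsection{Proof of Theorem \ref{thm:IR}}\label{ssec-IR}

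We prove the theorem for an irreducible representation $\Pi$ of $G(V)$ by induction on $\dim V$. Its last assertion says that $(J_i\Pi)^\fin=0$ for $i>n(\Pi)$.

Let $\Pi$ be cuspidal. Then $r_d^cJ_i\Pi=\Gamma_d\boxtimes J_{i-d}\Pi$. No non-zero vector of $\Gamma_d$ is finite under the centre of $\GL_d$, so $(J_i\Pi)^\fin=0$ for $i>0$. By Lemma \ref{lem:fin}, $n(\Pi)$ is $0$ or $\infty$. Since $J_0\Pi$ is a sum of $m(\Pi,\Fc^\vee)\le1$ copies of $\Fc$, the theorem holds.

Now let $\Pi\into\rho\rtimes\pi$, where $\pi$ is irreducible and $\rho$ is a representation of $\GL_d$. If $n(\pi)=\infty$, then $n(\Pi)=\infty$ by \eqref{eq:L}. Assume that $n=n(\pi)$ is finite. Put $\sigma=\D\pi$, which is irreducible, and $\varrho=\rho^+$.

\smallskip
{\sl Step 1: two alternatives.} Let $I=\rho'\rtimes\pi$ with $\rho'\in\{\rho,\rho^*\}$. By \eqref{eq:L} and the induction hypothesis, $n(I)=n$, $J_nI=\sigma$, and
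\begin{equation}\label{eq:finI}
(J_iI)^\fin=0\quad(i\ne n,\,n+d),\qquad(J_{n+d}I)^\fin\into(\rho')^+\rtimes\sigma.
\end{equation}
Let $K\ne0$ be a subrepresentation of $I$. Its Jacquet module maps onto $\rho'\boxtimes\pi$, so $J_{n+d}K\neq0$ by \eqref{eq:T}. As $\D K$ has finite length, \eqref{eq:finI} gives $n(K)\in\{n,n+d\}$. In particular exactly one of the following holds:
\begin{enumerate}
\item[(I)] $n(\Pi)=n$ and $\D\Pi=\sigma$;
\item[(II)] $n(\Pi)=n+d$ and $\D\Pi\into\varrho\rtimes\sigma$.
\end{enumerate}
This is true for every embedding $\Pi\into\rho\rtimes\pi$. For the rest of the proof we take $e(\rho)$ minimal. Put $S=(J_{n+d}\Pi)^\fin\subset\varrho\rtimes\sigma$. By \eqref{eq:finI}, it remains to prove that $S=0$ in case (I) and that $S$ is irreducible in case (II).

\smallskip
{\sl Step 2: case {\rm(I)}.} Let $K$ be the kernel of a surjection $\rho^*\rtimes\pi\to\Pi$, which exists by \eqref{eq:MVW}. Then $J_nK=0$. By Step 1, either $K=0$ or $n(K)=n+d$. In both cases $J_{n+d}K$ has finite length. Hence $S$ is a quotient of $(J_{n+d}(\rho^*\rtimes\pi))^\fin$, and so a subquotient of $(\rho^*)^+\rtimes\sigma$. If $\rho$ is not self-dual, this representation and $\rho^+\rtimes\sigma$ have different cuspidal supports. Thus $S=0$.

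Let $\rho$ be self-dual. Then $\varrho$ is not, so $\varrho\rtimes\sigma$ is SI. The composite $\Pi\to\rho\rtimes\pi\to\Pi$ is non-zero on $J_n$, whence $\rho\rtimes\pi=\Pi\oplus K$. If $K\ne0$, then $J_{n+d}K\neq0$, and the embedding $S\oplus J_{n+d}K\into\varrho\rtimes\sigma$ forces $S=0$.

There remains the case $\Pi=\rho\rtimes\pi$. Put $B=A/s^2$, and consider $I_\pm=\rho\nu^{\pm s}\rtimes\pi$ with coefficients in $B$. These are self-extensions of $\Pi$ with opposite classes. By Schur's lemma, a multiple of $M_{\rho,\pi}(s)$ is holomorphic with value $1$ at $0$. It is an equivalence between the two extensions, so their class vanishes and $I_+\cong B\otimes\Pi$.

Let $\sigma\into\varrho^k\rtimes\sigma'$ with $k=k(\varrho,\sigma)$. Applying \eqref{eq:L} to $I_+$, we obtain $B$-linear injections
\[
B\otimes S\into\varrho\nu^s\rtimes\sigma\into(\varrho\nu^s\times\varrho^k)\rtimes\sigma'.
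\]
Suppose that $S\ne0$. The composite is injective on $s\otimes S$, so it is non-zero modulo $s$. By Nakayama's lemma its adjoint
\[
B\otimes r_{(k+1)d}S\longrightarrow(\varrho\nu^s\times\varrho^k)\boxtimes\sigma'
\]
is surjective. By Lemma \ref{lem:SI}, the summand of $r_{(k+1)d}S$ with the relevant cuspidal support is irreducible. So the centre of $\GL_{(k+1)d}$ acts on the target by complex scalars. This is false, because $\nu^s$ is non-trivial modulo $s^2$. Hence $S=0$.

\smallskip
{\sl Step 3: case {\rm(II)}.} Here $S=J_{n+d}\Pi$ is a direct summand of some $\CJ_W(\Pi)$, cut out by its partial cuspidal support. By Lemma \ref{lem:dual}, every irreducible subrepresentation of $S$ is a quotient of $S$. So $S$ is irreducible as soon as it embeds in an SI representation. If $\varrho$ is not self-dual, we conclude that $S=\soc(\varrho\rtimes\sigma)$.

Let $\varrho$ be self-dual. By Lemma \ref{lem:fin} and the minimality of $e(\rho)$, the module $S$ is $\varrho\nu^{-i}$-reduced for all $i\ge1$. If $\sigma\into\varrho\nu^{-1}\rtimes\sigma'$, then Lemmas \ref{lem:sd}(1) and \ref{lem:SI} show that $S=\soc(\Delta_\varrho\rtimes\sigma')$ is irreducible.

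Otherwise write $\sigma=L(\lambda;\sigma_t)$. Lemma \ref{lem:sd}(2) gives
\[
S\into N:=\lambda\times\varrho\rtimes\sigma_t=\bigoplus_T\lambda\rtimes T,
\]
where $T$ runs over the irreducible summands of $\varrho\rtimes\sigma_t$. By Lemma \ref{lem:MW}, $\dim\Hom(S,N)=m(\Pi,N^\vee)\le1$. Let $S_0\subset S$ be irreducible. The map $S\twoheadrightarrow S_0\subset N$ must be proportional to the inclusion, so $S=S_0=L(\lambda;T)$ for some $T$. Lemma \ref{lem:MW} gives $m(\Pi_t,T^\vee)=1$. It also gives $m(\Pi_t,(\varrho\rtimes\sigma_t)^\vee)\le1$, so this condition determines $T$.

This proves Theorem \ref{thm:IR}. It also shows that in case (II) the representation $\D\Pi$ is given by (B1)--(B3). \qed

\subsection{Local coefficients}

To decide between (I) and (II) we use a local coefficient, in the spirit of Shahidi and of Friedberg and Goldberg (\cite{FG99}).

Let $\pi$ be irreducible with $n=n(\pi)<\infty$, and let $\delta$ be essentially square-integrable. By \eqref{eq:top}, the functor $J_n$ takes both the source and the target of $M_{\delta,\pi}(s)$ to $A\otimes\D\pi$. Since $\D\pi$ is irreducible, the operator acts by a non-zero scalar in $A[1/s]$. Let $c(\delta,\pi)$ be its order. For a good pair $(\delta,\pi)$, Lemma \ref{lem:pole} and the exactness of $J_n$ show that $c(\delta,\pi)+k(\delta,\pi)\geq0$, and that
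\begin{equation}\label{eq:crit}
n(\soc(\delta\rtimes\pi))=n(\pi)\iff c(\delta,\pi)+k(\delta,\pi)=0.
\end{equation}

\begin{prop}\label{prop:LC}
With $\sigma=\D\pi$, one has
\[
c(\rho,\pi)=\gamma(\rho;\pi,\sigma)-\one_{\rho\cong\rho^*}.
\]
If $\rho$ is self-dual, then $c(\Delta_\rho,\pi)=\gamma(\rho;\pi,\sigma)+\gamma(\rho\nu^{-1};\pi,\sigma)$.
\end{prop}

\begin{proof}
We prove the first formula by induction on $\dim V$. Let $\pi$ be cuspidal, so that $\sigma=\Fc$ and $\gamma=\kappa(\rho)$. If $\rho\rtimes\pi$ is irreducible, the formula follows from (I2). Here we use that $c(\rho,\pi)$ and $c(\rho^*,\pi)$ are non-negative when $\rho\not\cong\rho^*$.

Let $\rho\rtimes\pi$ be reducible. An irreducible subrepresentation $\Pi$ then has Jacquet module $\rho\boxtimes\pi$. If $J_0\Pi=0$, Lemma \ref{lem:fin} shows that $\D\Pi\subset\rho^+\rtimes\Fc$ has irreducible Jacquet module. So $\rho^+\rtimes\Fc$ is reducible and $\kappa(\rho)=1$. There are two cases.
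\begin{itemize}
\item If $\rho$ is self-dual, one of the two summands of $\rho\rtimes\pi$ is killed by $J_0$. Hence $\kappa(\rho)=1$, while $c(\rho,\pi)=0$ by (I2).
\item If $\rho$ is not self-dual, (I2) lets us assume, after exchanging $\rho$ and $\rho^*$, that $c(\rho,\pi)=1$ and $c(\rho^*,\pi)=0$. Then $\kappa(\rho)=1$ by \eqref{eq:crit}. Write $\rho=\rho_0\nu^x$ as in (I2). Since $|x+\frac12|\ne|-x+\frac12|$, the representation $(\rho^*)^+\rtimes\Fc$ is irreducible. So $\kappa(\rho^*)=0$.
\end{itemize}
This settles cuspidal $\pi$.

Now let $\pi\into\rho_1\rtimes\pi_1$, with $\rho_1$ a representation of $\GL_b$, and put $n=n(\pi)$. The operator $M=M_{\rho,\pi}(s)$ is the restriction of
\[
\rho^*\nu^{-s}\times\rho_1\rtimes\pi_1\xrightarrow{R_1}\rho_1\times\rho^*\nu^{-s}\rtimes\pi_1\xrightarrow{M_1}\rho_1\times\rho\nu^s\rtimes\pi_1\xrightarrow{R_2}\rho\nu^s\times\rho_1\rtimes\pi_1,
\]
where $M_1$ is induced from $M_{\rho,\pi_1}(s)$.

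Suppose that (I) holds for $\pi\into\rho_1\rtimes\pi_1$. By \eqref{eq:top}, replacing $\pi$ with $\rho_1\rtimes\pi_1$ does not change $J_n$ of the source or the target of $M$. Moreover $R_1$ and $R_2$ act on $J_n$ through the top derivatives. By (I1),
\begin{align*}
c(\rho,\pi)-c(\rho,\pi_1)&=o(\rho^*,\rho_1)+o(\rho_1,\rho)\\
&=\one_{\rho\nu\cong\rho_1^*}-\one_{\rho\cong\rho_1^*}+\one_{\rho\nu\cong\rho_1}-\one_{\rho\cong\rho_1}.
\end{align*}
This is the change in \eqref{eq:gamma}, since $\D\pi=\D\pi_1$.

Suppose that (II) holds, so that $n(\pi_1)=n-b$. Let $R_3$ be the standard operator in the direction opposite to $R_2$. Then $R_3R_2$ is a scalar, and the maps of (I3) satisfy
\begin{equation}\label{eq:comm}
p_{\rho\nu^s}\circ r_b^c(M)=(R_3R_2)\cdot M_{\rho,\pi_1}(s)\circ p_{\rho^*\nu^{-s}}.
\end{equation}
Apply $J_{n-b}$, and let $\alpha$ be $\rho\nu^s$ or $\rho^*\nu^{-s}$. As $\alpha$ is cuspidal, the only boundary cell in (I3) that can contribute to $r_b^c(\alpha\rtimes\pi)$ is $X=Y$. It contributes $\alpha\boxtimes\pi$, which $J_{n-b}$ kills. Therefore $p_\alpha$ maps $J_{n-b}r^c_b(\alpha\rtimes\pi)$ onto the lattice $\rho_1\boxtimes J_{n-b}(\alpha\rtimes\pi_1)$.

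By Lemma \ref{lem:fin}, $J_{n-b}r_b^c(M)$ is a twist of $r_b^cJ_n(M)$. So it maps its source lattice onto $s^{c(\rho,\pi)}$ times its target lattice. Comparing images in \eqref{eq:comm} and using (I1), we get
\[
c(\rho,\pi)-c(\rho,\pi_1)=\one_{\rho\nu\cong\rho_1}-2\cdot\one_{\rho\cong\rho_1}+\one_{\rho\cong\rho_1\nu}.
\]
In passing from $\pi_1$ to $\pi$, the cuspidal support gains $\rho_1$ and $\rho_1^*$. That of the descent gains $\rho_1^+$ and $(\rho_1^+)^*=(\rho_1^*\nu^{-1})^+$. The terms with $\rho_1^*$ cancel in \eqref{eq:gamma}, and the others give the displayed expression. This proves the first formula.

Finally, let $\rho$ be self-dual. The operator $M_{\Delta_\rho,\pi}$ is the restriction of the composite of $M_{\rho,\pi}$, the exchange of $\rho\nu^{1-s}$ with $\rho\nu^s$, and $M_{\rho\nu^{-1},\pi}$. By \eqref{eq:top},
\[
c(\Delta_\rho,\pi)=c(\rho,\pi)+o(\rho\nu,\rho)+c(\rho\nu^{-1},\pi).
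\]
Since $o(\rho\nu,\rho)=1$, the second formula follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SA}}

We use induction and the notation of Definition \ref{defn:AD}, so that $\sigma=\D\pi$. By Section \ref{ssec-IR}, it suffices to show that (I) holds exactly when one of (A1)--(A3) does.

If $\rho$ is not self-dual, this follows from \eqref{eq:crit} and Proposition \ref{prop:LC}. The minimality of $e(\rho)$ was needed neither here nor for (B1), so \eqref{eq:main} is proved as well.

Let $\rho$ be self-dual and $\pi\into\rho\nu^{-1}\rtimes\pi'$. By Lemma \ref{lem:sd}(1), the pair $(\Delta_\rho,\pi')$ is good and $\Pi=\soc(\Delta_\rho\rtimes\pi')$. By \eqref{eq:crit} and Proposition \ref{prop:LC}, the equation in (A2) says that $n(\Pi)=n(\pi')$. This implies (I), because $n(\Pi)\ge n(\pi)\ge n(\pi')$. Conversely, assume (I). Since $\Pi$ is $\rho\nu^{-1}$-reduced, Lemma \ref{lem:fin} shows that $\D\pi=\D\Pi$ is $(\rho\nu^{-1})^+$-reduced. This excludes (II) for $\pi\into\rho\nu^{-1}\rtimes\pi'$. Hence $n(\Pi)=n(\pi)=n(\pi')$.

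Finally, let $\rho$ be self-dual and let $\pi=L(\lambda;\pi_t)$ be $\rho\nu^{-1}$-reduced. By Lemma \ref{lem:sd}(2), $\rho\rtimes\pi$ is the image of a map
\[
\bigoplus_T\lambda^*\rtimes T\longrightarrow\bigoplus_T\lambda\rtimes T,
\]
where $T$ runs over the irreducible summands of $\rho\rtimes\pi_t$. By the Langlands classification, each component of this map has zero or irreducible image. So $\rho\rtimes\pi$ is a direct sum of representations $L(\lambda;T)$. Exactly one of them, say $L(\lambda;T_0)$, survives under $J_{n(\pi)}$, and it yields $\sigma$. Lemma \ref{lem:MW} gives $m(T_0,\sigma_t^\vee)=1$ and $\sum_Tm(T,\sigma_t^\vee)\le1$. Hence (I) holds if and only if $m(\Pi_t,\sigma_t^\vee)=1$. \qed

\subsection{Proof of Theorem \ref{thm:FD} and Corollary \ref{cor:gen}}\label{ssec-FD}

We have $\CJ_W(\pi)=\bigoplus_\Fc\CJ_W^\Fc(\pi)$. If $W$ is minimal with $\CJ_W(\pi)\neq0$, each non-zero summand equals $\D_\Fc(\pi)$, which is $\FD_\Fc(\pi)$. Every Bernstein component of $\CJ_W(\pi)$ thus has length at most one, so the module is admissible. The first non-zero module of each tower is semisimple, and so has non-empty spectrum. This gives the assertions on $\fa(\pi)$ and $\fs(\pi)$, and proves Theorem \ref{thm:FD}.

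If $\pi$ has a generic $L$-parameter, its standard module is irreducible (\cite{MW12,GI16,At18}; the case of $\RO(V)$ follows by restriction to $\SO(V)$). So $\pi=\lambda\rtimes\pi_t$, and $\D\pi=\D\pi_t$ by \eqref{eq:top}. Suppose that $\D\pi_t\into\rho_1^+\times\cdots\times\rho_k^+\rtimes\Fc$, with $\rho_i$ a representation of $\GL_{d_i}$. Repeated use of Lemma \ref{lem:fin} shows that some $\rho_1\boxtimes\cdots\boxtimes\rho_k\boxtimes\pi'$ occurs in a Jacquet module of $\pi_t$. As $\pi_t$ is tempered,
\[
\sum_{i\le j}d_i\,e(\rho_i^+)>\sum_{i\le j}d_i\,e(\rho_i)\ge0\qquad(1\le j\le k).
\]
By Casselman's criterion $\D\pi_t$ is a discrete series representation. This proves Corollary \ref{cor:gen}. \qed

\smallskip
The results pass to special orthogonal groups. Let $\pi$ be an irreducible representation of $\SO(V)$, contained in an irreducible representation $\widetilde\pi$ of $\RO(V)$. If $\widetilde\pi|_{\SO(V)}$ is reducible, then $\dim W$ is odd and $-1\in\RO(W)$ interchanges its two constituents. So in all cases $\CJ_W(\widetilde\pi)|_{\SO(W)}$ is a sum of one or two copies of $\CJ_W(\pi)$. Thus $\pi$ and $\widetilde\pi$ have the same first occurrence. There $\CJ_W(\pi)$ is semisimple and is determined by Theorem \ref{thm:FD}. It is multiplicity-free by the multiplicity one theorem for special orthogonal groups (\cite[\S15]{GGP12}).

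\subsection{Examples}

Suppose that neither $\rho$ nor $\rho^+$ is self-dual, and that $\pi$ is $\rho$-reduced. Put $\sigma=\D\pi$ and $g=\gamma(\rho;\pi,\sigma)$. Under repeated use of \eqref{eq:main}, the integer $\gamma+k$ drops by one at each step until it reaches $0$, and then stays there. Hence
\[
\D\bigl(\soc(\rho^l\rtimes\pi)\bigr)=\soc\bigl((\rho^+)^{\min(l,g)}\rtimes\sigma\bigr)\qquad(l\ge0).
\]

Next let $\tau$ be a cuspidal representation of $\GL_{2n}(F)$ of symplectic type. Let $\Pi=\soc(\tau\nu^{-1/2}\rtimes1)$, a representation of the split group $\RO_{4n}$ with non-generic parameter. The relevant $\Fc$ are the generic cuspidal representations of split odd orthogonal groups, and $\gamma+k=\kappa(\tau\nu^{-1/2})$. So $\D_\Fc(\Pi)=\Fc$ exactly when $\tau\rtimes\Fc$ is irreducible, that is, when $\tau$ occurs in the parameter of $\Fc$. Otherwise $\dim W(\Pi,\Fc)>4n$. The first descent is therefore the sum of the generic cuspidal representations of $\RO_{2n+1}$ with parameter $\tau$. This agrees with \cite{JNQ10}.

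\section{Proof of Proposition \ref{prop:PI}}\label{sec-PPI}

Put $p_1=\dim V-\dim W$, which may now be negative. We prove Part (1) for $p_1\in\{0,1\}$ by the orbit analysis of \cite{GGP12,MW12}, and reduce the other cases to these. Every step applies equally with the towers interchanged. By the Bernstein decomposition, it is enough to construct the filtration one component at a time.

\subsection{The basic cases}

Let $Z_j\subset\GL_d$ be the unipotent radical of the parabolic subgroup of type $(d-j,1^j)$. Let $\psi_j$ be a character of $Z_j$ that is non-trivial exactly on the last $j-1$ simple root groups. By \cite[\S3]{BZ77}, the restriction of $\tau$ to the mirabolic subgroup $Q$ has a functorial filtration. Its quotients, from top to bottom, are
\begin{equation}\label{eq:BZ}
\ind_{\GL_{d-j}Z_j}^Q(\tau^{(j)}\nu^{j/2}\otimes\psi_j),\qquad j=1,\dots,d.
\end{equation}
The modulus character of $P_d\subset G(V)$ is $\delta_{V,d}=\nu^{\dim V-d-h}$, where $h=1,0,-1$ for orthogonal, unitary and symplectic groups respectively. Hence on $\GL_{d-j}$ we have
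\begin{equation}\label{eq:mod}
\delta_{V,d}^{1/2}\,\nu^{j/2}=\delta_{W,d-j}^{1/2}\,\nu^{p_1/2}.
\end{equation}

Let $p_1=1$, so that $V=W\oplus Ee$. By Witt's theorem, $G(W)$ has at most two orbits on the $d$-dimensional isotropic subspaces $Y\subset V$. The closed orbit $Y\subset W$ gives the quotient $\tau^+\rtimes\CJ_{W_d}(\pi)$, by \eqref{eq:mod} with $j=0$.

On the open orbit, $Y=Y'\oplus E(e+w)$ with $Y'=Y\cap W$ and $w\in W$ anisotropic. The stabilizer consists of the elements that preserve $Y'$ and fix $w$ modulo $Y'$. It acts on the fibre through $Q\times G(V_d)$. The inverse image of $\GL_{d-j}Z_j\times G(V_d)$ is $(\GL_{d-j}\times R')N$. Here $N$ is the unipotent radical of $P_{d-j}\subset G(W)$, and $R'$ is the group $R$ of the pair $(W_{d-j},V_d)$. The character $\psi_j$ pulls back to its generic character. By induction in stages and \eqref{eq:mod}, the $j$-th term of \eqref{eq:BZ} contributes $(\tau^{(j)})^+\rtimes\CJ_{W_{d-j}}(\pi)$.

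Let $p_1=0$. Then $\CJ_W(\tau\rtimes\pi)$ is induced from $(\tau\boxtimes\pi)\otimes\Omega|_{P_d}$. In the mixed model, $\Omega=C_c^\infty(Y^*)\otimes\Omega'$, where $\Omega'$ is the Weil representation for $V_d$. Evaluation at $0$ gives the term $j=0$. Its kernel is compactly induced from the stabilizer of a non-zero point of $Y^*$, whose general linear part is $Q$. On the fibre, $Q$ acts by $\chi\nu^{1/2}$, and the unipotent radical of $P_d$ acts through the Heisenberg group of $V_d$. Insert \eqref{eq:BZ}. The inducing subgroup is again $(\GL_{d-j}\times R')N$, and $\psi_j\otimes\Omega'$ is the representation $\Omega$ of $R'$. By \eqref{eq:mod} we obtain the required terms.

\subsection{The case $p_1<0$}

Fix a Bernstein component $\mathfrak t$ of $G(W)$. Choose $b$ with $p_1+2b\in\{0,1\}$. Choose a cuspidal representation $\rho$ of $\GL_b$ such that nothing induced from $\rho^+$ meets $\mathfrak t$. The basic case, applied to $\rho\rtimes(\tau\rtimes\pi)$, gives
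\[
\CJ_W(\rho\times\tau\rtimes\pi)_{\mathfrak t}=\CJ_W(\tau\rtimes\pi)_{\mathfrak t}.
\]
Now apply the basic case to $(\rho\times\tau)\rtimes\pi$. By the Leibniz rule, $(\rho\times\tau)^{(i)}$ is glued from $\rho\times\tau^{(i)}$ and $\tau^{(i-b)}$. Only the second piece contributes to $\mathfrak t$. Putting $j=i-b$ proves Part (1).

\subsection{Induction from a line}

We claim that for $d=1$ and every $p_1$ there is a functorial exact sequence
\begin{equation}\label{eq:line}
0\to\tau\otimes\CJ_W(\pi)\to\CJ_W(\tau\rtimes\pi)\to C\to0.
\end{equation}
Here $C$ is parabolically induced from a representation of $\GL_1\times G(W_1)$ on which the units of $E$ act through characters occurring in $\tau\chi$. For $p_1\le1$ this has been proved, so let $p_1\ge2$.

Realize $\tau\rtimes\pi$ as sections over the isotropic lines $L\subset V$. The group $R$ has finitely many orbits on these lines. In the notation of \eqref{eq:V}, they are represented by the lines $Ee_{\pm i}$ and by lines in $V^0$. The unipotent radical $N_L$ of the stabilizer of $L$ acts trivially on the fibre at $L$. So an orbit contributes nothing if some element of $U\cap N_L$ acts on $\Omega$ by a non-trivial scalar. This happens in the following cases.
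\begin{itemize}
\item For $L=Ee_i$ with $i<l$, and for $L=Ee_{-(i+1)}$ with $i\geq1$, use the $i$-th simple root group.
\item For $L=Ee_l$, use the transvections attached to $e_l$ and $Ee$ in the Bessel case, and the centre of the Heisenberg group in the Fourier--Jacobi case.
\item For $L\subset V^0$ with $L\not\subset W$, use the transvections attached to $e_l$ and $L$.
\end{itemize}

Two orbits remain. The group $N_{Ee_1}$ acts simply transitively on the open orbit of $Ee_{-1}$, and the stabilizer is the group $R$ of the pair $(V_1,W)$. This orbit gives the subrepresentation $\tau\otimes\CJ_W(\pi)$.

The orbit of a line $L\subset W$ gives a representation induced from $P_1\subset G(W)$. Up to a positive character, the inducing module is $(\tau\otimes\pi\otimes\Omega)_{U_L}$, where $U_L$ is the stabilizer of $L$ in $U$. In the Fourier--Jacobi case, $U_L$ contains the subgroup $L$ of the Heisenberg group. On the $L$-coinvariants of $\Omega$, the unipotent radical of $P_1$ acts trivially and the units act by $\chi$. In the Bessel case $G(W)$ acts trivially on $\Omega$. This proves \eqref{eq:line}.

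\subsection{Jacquet modules}\label{ssec-JM}

Suppose that Part (1) is known for $\CJ_V(\tau\rtimes\sigma)$. Take $\sigma=C_c^\infty(G(W_d))$, and let $\tau$ be the cuspidal part of $C_c^\infty(\GL_d)$, using genuine functions on covers. We obtain
\[
0\to\tau^{(d)}\otimes\CJ_V(\sigma)\to\CJ_V(\tau\rtimes\sigma)\to\tau^+\rtimes\CJ_{V_d}(\sigma)\to0 .
\]
By functoriality this is equivariant for the second action of $\GL_d\times G(W_d)$, under which $\tau^{(d)}=\Gamma_d$. Apply $\pi\otimes_{G(V)}-$. By \eqref{eq:sym} and \eqref{eq:Frob}, the three terms become those of Part (2). The third is an exact functor of $\pi$, so the sequence remains exact on the left. Thus Part (1) implies Part (2).

For a character $\eta$ of the units of $E$, let $r_\eta$ be the $\eta$-isotypic part of $r_1$. A uniformizer makes it a module over $\Lambda=\BC[z,z^{-1}]$. Let $\pi$ range over finitely many Bernstein components. For all but finitely many $\eta$, the argument just given, applied to \eqref{eq:line}, yields functorial $\Lambda$-linear isomorphisms
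\begin{equation}\label{eq:eta}
r_\eta\CJ_W(\pi)\cong\Lambda\otimes\CJ_{W_1}(\pi)\qquad\text{for every }W.
\end{equation}
Indeed, for such $\eta$ the term $C$ lies in Bernstein components that do not pair with those of $\pi$.

\subsection{The case $p_1\ge2$}

We use induction on $p_1$. Fix Bernstein components for $\tau$ and $\pi$, and put $W'=W\oplus\BH$. Part (1) is known for $\CJ_{W'}(\tau\rtimes\pi)$. Apply $r_\eta$ to that filtration, with $\eta$ outside a suitable finite set.

By \eqref{eq:eta}, the whole module becomes $\Lambda\otimes\CJ_W(\tau\rtimes\pi)$. By the geometric lemma and \eqref{eq:eta}, its $j$-th quotient becomes
\[
(\tau^{(j)})^+\rtimes r_\eta\CJ_{W'_{d-j}}(\pi)\cong\Lambda\otimes\bigl((\tau^{(j)})^+\rtimes\CJ_{W_{d-j}}(\pi)\bigr).
\]
All these modules are free over $\Lambda$, so specializing at $z=1$ gives the filtration for $W$. This proves Part (1) in every case, and Part (2) follows by Section \ref{ssec-JM}. \qed

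\end{document}
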